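\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{A short proof of Karasev's fan equipartition theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Karasev showed that if $d=p^k$ is an odd prime power, then a suitably symmetric fan of $2d$ cones can be moved rigidly so as to cut any absolutely continuous probability measure on $\R^d$ into equal parts. We give a short proof from textbook facts about vector bundles. It compares the masses of the cones with the distances from a point to the cones, and it needs the distance map to be evaluated only on one line, where it is linear.
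\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, $d=p^k$ and $G=(\mathbb Z/p)^k$. Suppose that $G$ acts orthogonally on $V=\R^d$ and transitively permutes some basis, which need not be orthonormal. Since $|G|=d$, this makes $V$ the regular representation. Since $|G|$ is odd, $G$ preserves the orientation of every real representation. In particular $G\subset SO(d)$, and $\Gamma=\{\pm g:g\in G\}$ is a group of order $2d$.

Cones have their apex at the origin and need not be convex. Closed cones \emph{partition} $V$ if they cover $V$ and their pairwise intersections have Lebesgue measure zero.

\begin{thm}[Karasev {\cite[Theorem 1]{K}}]
Let $C$ be a closed cone such that the cones $\gamma C$, $\gamma\in\Gamma$, partition $V$, and the cones $gC$, $g\in G$, have a unique common ray. Then for every absolutely continuous probability measure $\mu$ on $V$ there is an orientation-preserving rigid motion $\rho$ such that
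\[
\mu\bigl(\rho(\gamma C)\bigr)=\frac1{2d}\qquad\text{for all }\gamma\in\Gamma .
\]
\end{thm}

A ray meets its opposite only at the origin, so the hypothesis on the common ray gives
\begin{equation}\label{eq:apex}
\bigcap_{\gamma\in\Gamma}\gamma C=\{0\}.
\end{equation}
We prove the theorem with \eqref{eq:apex} in place of that hypothesis.

\subsection*{Previous work}
The theorem generalizes a three-dimensional result of Makeev \cite{M}. The only earlier proof I know is the one in \cite{K}. It splits the vector of masses into the differences and the sums of the masses of opposite cones, and computes an Euler class for each part.

The differences are handled by a degree lemma. Its proof deforms the measure, introduces a second action of $G$, applies a theorem of Volovikov \cite{V05} on degrees of equivariant maps to an equator, and then passes from the equator to the whole sphere. The sums are handled by another theorem of Volovikov \cite{V92}: the map $H^*_G(\pt;\Fp)\to H^*_G(SO(d);\Fp)$ is injective in degrees below $2(p^k-p^{k-1})$. That theorem rests on Borel's description of the cohomology of $SO(d)$ and its transgressions in a spectral sequence; see the account in \cite[\S\S4--5]{KV}.

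\subsection*{What is new}
We keep Karasev's test map and the language of equivariant cohomology. The proof is simpler in two ways.
\begin{enumerate}
\item The splitting and the degree lemma, with all its ingredients, are no longer needed. One straight-line homotopy replaces the masses by the distances to the cones. The resulting map depends on neither the measure nor the rotation. Its obstruction class is nonzero because it is a linear isomorphism between the $G$-fixed lines.
\item The injectivity that we need is proved directly, by adding the vectors of a frame two at a time (Lemma~\ref{lem:frames}). This uses neither the cohomology ring of $SO(d)$ nor Borel's transgression theorem.
\end{enumerate}
No result of \cite{K,KV,V92,V05} is assumed. The proof also covers certain nonconvex cones for which a step of the original argument fails; see the remark at the end.

The techniques themselves are classical. Restricting a Thom class to the fixed subspace is a standard device in transformation groups. Lemma~\ref{lem:chern} is Dickson's identity \cite{D}. The proof of Lemma~\ref{lem:frames} is modelled on the inductive computation of $H^*(BSO(n))$ with $2$ inverted \cite[\S15]{MS}.

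\section{Textbook facts}

Write $H_G^*(X)=H^*(EG\times_GX;\Fp)$, and similarly for pairs. A $G$-vector bundle over $X$ gives an ordinary vector bundle over $EG\times_G X$, so it has characteristic classes in $H_G^*(X)$. A representation is a $G$-bundle over a point. We use the same letter for a class and its pullbacks under projections. Besides naturality and the Whitney formula, we use the following; see \cite[\S\S9--15]{MS} and \cite[Example 3.41 and \S4.D]{H}.

\begin{itemize}
\item \emph{Thom isomorphism.} An oriented representation $U$ of dimension $n$ has a Thom class $\tau_U\in H_G^n(U,U\setminus0)$. Multiplication by $\tau_U$ is an isomorphism from $H_G^j(X)$ to $H_G^{j+n}(X\times(U,U\setminus0))$. Here $(U,U\setminus 0)$ may be replaced by a ball about $0$ and its boundary. Thom classes multiply under direct sums, and $\tau_U$ restricts to the Euler class $e(U)$ at the origin.
\item \emph{Gysin sequence.} If $S(\xi)$ is the sphere bundle of an oriented bundle $\xi$ over $X$, then the kernel of $H_G^*(X)\to H_G^*(S(\xi))$ is the ideal generated by $e(\xi)$.
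\item \emph{Leray--Hirsch.} If the fibres of $S(\xi)$ are $r$-spheres, $r>0$, and $e\in H_G^r(S(\xi))$ is nonzero on every fibre, then $1,e$ is a basis of $H_G^*(S(\xi))$ over $H_G^*(X)$.
\item If $\xi$ is oriented of rank $r$, then $e(\xi)^2=\pm c_r(\xi\otimes\CC)$, since $\xi\otimes\CC\cong\xi\oplus\xi$ as real bundles.
\item $H_G^*(\pt)$ contains a polynomial ring $\Fp[t_1,\dots,t_k]$ with $\deg t_i=2$. The first Chern classes of the $d$ complex characters of $G$ are the $d$ elements of $\Lambda=\Fp t_1+\dots+\Fp t_k$.
\end{itemize}

\section{Two lemmas}

Put $c_r=c_r(V\otimes\CC)\in H_G^{2r}(\pt)$.

\begin{lem}\label{lem:chern}
We have $c_{d-1}\ne0$, and $c_r=0$ for $0<r<d/2$.
\end{lem}

\begin{proof}
The representation $V\otimes\CC$ contains each character once, so
\[
\sum_{r=0}^d c_rT^{d-r}=\prod_{v\in\Lambda}(T+v).
\]
Thus $c_{d-1}$ is the product of the nonzero elements of $\Lambda$, and is nonzero.

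Over the field $\Fp(t_1,\dots,t_k)$, choose a nonzero polynomial $\sum_{i=0}^k\lambda_iT^{p^i}$ that vanishes at $t_1,\dots,t_k$. This is possible because there are $k$ linear conditions on $k+1$ coefficients. The polynomial is $\Fp$-linear in $T$, so it vanishes at all $d$ elements of $\Lambda$. Its degree is at most $d$, so it is proportional to the product above. Hence $c_r=0$ unless $d-r$ is a power of $p$. No power of $p$ lies strictly between $d/2$ and $d$.
\end{proof}

Let $G$ act on $SO(d)$ by left multiplication. The next statement is the case of Volovikov's theorem \cite{V92} that we need.

\begin{lem}\label{lem:frames}
A nonzero class $a\in H_G^{d-1}(\pt)$ remains nonzero in $H_G^{d-1}(SO(d))$.
\end{lem}

\begin{proof}
Let $X_r$ be the space of orthonormal $(d-r)$-frames in $V$. The orthogonal complements of the frames form an oriented $G$-bundle $\xi_r$ of rank $r$ over $X_r$, and
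\[
X_d=\pt,\qquad X_{r-1}=S(\xi_r),\qquad X_1=SO(d).
\]
Since $d$ is odd, it suffices to show, for even $r$ with $2\le r\le d-1$, that if $a$ vanishes on $X_{r-1}$ then it vanishes on $X_{r+1}$.

Put $e=e(\xi_r)$. On each fibre $S^r$ of $X_r\to X_{r+1}$, the bundle $\xi_r$ is the tangent bundle, whose Euler number $2$ is nonzero modulo $p$. So $1,e$ is a basis of $H_G^*(X_r)$ over $H_G^*(X_{r+1})$. The frame vectors give $X_r\times V\cong\xi_r\oplus\R^{d-r}$, with trivial action on $\R^{d-r}$. So $e^2=\pm c_r$.

If $a$ vanishes on $X_{r-1}$, then by the Gysin sequence it is a multiple of $e$ on $X_r$:
\[
a=(b_0+b_1e)\,e=b_0e\pm b_1c_r,
\]
where $b_0,b_1\in H_G^*(X_{r+1})$ and $\deg b_1=d-1-2r$. Comparing the coefficients of $1$ gives $a=\pm b_1c_r$ on $X_{r+1}$. If $r<d/2$, then $c_r=0$ by Lemma~\ref{lem:chern}. Otherwise $b_1$ has negative degree, so $b_1=0$.
\end{proof}

\section{Proof of the theorem}

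Let $U=\{z\in\R^\Gamma:\sum_\gamma z_\gamma=0\}$, with $\Gamma$ acting by $(\beta z)_\gamma=z_{\beta^{-1}\gamma}$. Define the mass map $F\colon SO(d)\times V\to U$ and the distance map $\varphi\colon V\to U$ by
\begin{align*}
F(A,y)_\gamma&=\frac1{2d}-\mu\{x:Ax+y\in\gamma C\},\\
\varphi(y)_\gamma&=\dist(y,\gamma C)-\frac1{2d}\sum_{\beta\in\Gamma}\dist(y,\beta C).
\end{align*}
The map $F$ takes values in $U$ because the cones partition $V$. It is continuous because $\mu$ has a density and rigid motions act continuously on $L^1(V)$. It satisfies $F(gA,gy)=gF(A,y)$ for $g\in G$. The map $\varphi$ is continuous, positively homogeneous and $\Gamma$-equivariant.

It suffices to find a zero $(A,y)$ of $F$, since we can then take $\rho$ to be the inverse of $x\mapsto Ax+y$.

\subsection*{Step 1. Replace masses by distances}
Put $\delta(y)=\max_\gamma\dist(y,\gamma C)$. By \eqref{eq:apex}, $\delta$ is positive on the unit sphere. By compactness and homogeneity, $\delta(y)\ge\varepsilon|y|$ for some $\varepsilon>0$. Choose $R>0$ with $\mu\{x:|x|\ge\varepsilon R\}<\frac1{2d}$, and let $B=\{y:|y|\le R\}$.

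Given $y\neq0$, let $\gamma C$ be a cone farthest from $y$. Its distance from $y$ is positive, while some other cone contains $y$. Hence $\varphi(y)_\gamma>0$, and in particular $\varphi(y)\ne0$. If moreover $|y|=R$, then $Ax+y\in\gamma C$ implies $|x|\ge\delta(y)\ge\varepsilon R$. Hence also $F(A,y)_\gamma>0$ for every $A$.

So for $y\in\partial B$ the segment from $F(A,y)$ to $\varphi(y)$ misses $0$. Therefore $F$ and $\Phi(A,y):=\varphi(y)$ are $G$-homotopic as maps of pairs
\[
SO(d)\times(B,\partial B)\longrightarrow(U,U\setminus0),
\]
and $F^*\tau_U=\Phi^*\tau_U$.

\subsection*{Step 2. Restrict to the fixed line}
The map $\varphi$ sends $(V,V\setminus0)$ to $(U,U\setminus0)$, and $\dim U-\dim V=d-1$. By the Thom isomorphism,
\[
\varphi^*\tau_U=a\,\tau_V\qquad\text{for some }a\in H_G^{d-1}(\pt).
\]
We claim that $a\ne0$. Write $V=L\oplus W$, where $L$ is the line of $G$-fixed vectors. As representations of $G$ we have $\R^\Gamma\cong V\oplus V$, so $U\cong M\oplus W\oplus W$. Here the fixed line $M$ consists of the vectors equal to some constant $s$ on $G$ and to $-s$ on $-G$.

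By equivariance, $\varphi(L)\subset M$. The element $-I\in\Gamma$ acts as $-1$ on both lines, so $\varphi|_L$ is odd. It is also positively homogeneous and nonzero, so it is a linear isomorphism $L\to M$. The restriction of $\tau_U$ to $(M,M\setminus0)$ is
\[
\pm e(W)^2\,\tau_M=\pm c_{d-1}\,\tau_M,
\]
which is nonzero by Lemma~\ref{lem:chern}. Thus $\varphi^*\tau_U$ has nonzero restriction to $(L,L\setminus0)$, and $a\ne0$.

\subsection*{Step 3. Conclude}
By Lemma~\ref{lem:frames}, $a$ remains nonzero on $SO(d)$. By the Thom isomorphism,
\[
F^*\tau_U=\Phi^*\tau_U=a\,\tau_V\ne0\qquad\text{in }H_G^{2d-1}\bigl(SO(d)\times(B,\partial B)\bigr).
\]
If $F$ had no zero, it would factor through the pair $(U\setminus0,U\setminus0)$, and $F^*\tau_U$ would vanish. So $F$ has a zero. \qed

\begin{rem}
The argument in \cite[\S3]{K} uses the assertion that the $d$ differences between the masses of opposite cones cannot all vanish when the apex is far away. For compactly supported $\mu$ this is true if $C\cap(-C)=\{0\}$, but it is not true for every cone allowed by the theorem.

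For example, let $G$ permute the standard basis, let $C_0=\{x:x_1\ge|x_i|\text{ for all }i\}$, and let $K$ be a narrow closed circular cone about the positive $x_1$-axis. Then $C=\overline{C_0\setminus K}\cup(-K)$ satisfies the hypotheses, with common ray through $(1,\dots,1)$. Let $\mu$ be uniform on the unit ball. On any sufficiently large sphere about the apex, we can move the centre of this ball so that the ball stays in the interior of $C_0$, starts inside $K\subset-C$, and ends inside $C_0\setminus K\subset C$. At some moment $C$ and $-C$ each have mass $1/2$ and the other cones have mass $0$, so all the differences vanish. The proof above is unaffected, because it treats all $2d$ masses together.
\end{rem}

\end{document}
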